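\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Isom}{\operatorname{Isom}}

\title[Wasserstein isometries over Banach spaces]{Isometries of Wasserstein spaces over Banach spaces and their convex subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{optimal transport, isometry group, Wasserstein spaces, Banach spaces, convex sets}

\begin{document}

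\begin{abstract}
For every $p\geq1$ we determine the isometry group of the $p$-Wasserstein space over any separable real Banach space of dimension at least two, and over any closed convex subset of it with non-empty interior. The norm need not be smooth or strictly convex. If $p\neq2$, every isometry is induced by an isometry of the underlying set. If $p=2$, the only additional isometries come from rotating measures about their barycentres in the Hilbert factor of the set. For $p=1$ the assumption on the interior is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Optimal transport turns the probability measures on a metric space into a new metric space, and one may ask whether this space has more symmetries than the original one. Kloeckner \cite{K} found that it does for the quadratic Wasserstein space over Euclidean space, where measures can be rotated about their barycentres. Geh\'er, Titkos and Virosztek treated all exponents over the line and the interval \cite{GTV1} and over Hilbert spaces \cite{GTV2}. In the Riemannian setting, after work of Bertrand and Kloeckner \cite{BK} and Santos-Rodr\'iguez \cite{SR}, Lenze \cite{L} showed that for $p=2$ additional isometries exist exactly when there is a Euclidean de Rham factor.

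Less is known for other norms. Balogh, Kiss, Titkos and Virosztek \cite{BKTV} proved that there are no additional isometries over $\R^2$ and $[-1,1]^2$ with the maximum norm, for any $p\ge1$, and they asked what happens over general normed spaces. Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV2} obtained the same conclusion for strictly convex $C^2$ norms on $\R^n$ when $p\neq2$, and for the $\ell_q$ norms with $q>2$ when $p=2$. They also announced the case $p=2$, $1\le q<2$. On the other side, Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} showed that Kloeckner's rotations persist over $\ell_2$-products of a Hilbert space and a proper metric space. This paper answers the question of \cite{BKTV} for all separable Banach spaces and all $p\geq1$.

We first fix the notation. Let $E$ be a separable real Banach space, let $X\subseteq E$ be closed and convex, and let $1\le p<\infty$. The Wasserstein space $\W_p(X)$ consists of the Borel probability measures on $X$ with finite $p$-th moment, with the distance
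$$d(\mu,\nu)=\min_{\pi}\Big(\iint\|x-y\|^p\dd\pi(x,y)\Big)^{1/p},$$
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Isometries are always bijective. An isometry $T$ of $X$ induces the \emph{trivial} isometry $T_\#$ of $\W_p(X)$ by push-forward, and $\W_p(X)$ is \emph{isometrically rigid} if it has no other isometries.

To describe the case $p=2$, put
$$H_E=\{w\in E:\ s\mapsto\|y+sw\|^2\text{ is a polynomial of degree}\le2\text{ for every }y\in E\}.$$
This is a Hilbert space and an $\ell_2$-summand of $E$, see Lemma \ref{l:hilbert}. If $X$ has non-empty interior, its \emph{Hilbert factor} is the closed subspace
$$H_X=\{w\in H_E:\ X+\R w=X\}.$$
Let $\mathrm O(H_X)$ be the orthogonal group of $H_X$. We extend $R\in\mathrm O(H_X)$ to $E$ by the identity on the $\ell_2$-complement of $H_X$ and set
\begin{equation}\label{e:rot}
\Phi_R(\mu)=\big(x\mapsto m_\mu+R(x-m_\mu)\big)_\#\mu,\qquad m_\mu=\int x\dd\mu(x).
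\end{equation}
These are the rotations of \cite{K,CGKS}.

\begin{theorem}\label{T:main}
Let $X$ be a closed convex subset of a separable real Banach space, not contained in a line.
\begin{enumerate}
\item[(a)] The space $\W_1(X)$ is isometrically rigid.
\item[(b)] If $X$ has non-empty interior, $p>1$ and $p\ne2$, then $\W_p(X)$ is isometrically rigid.
\item[(c)] If $X$ has non-empty interior, then the isometries of $\W_2(X)$ are exactly the maps $T_\#\circ\Phi_R$ with $T\in\Isom(X)$ and $R\in\mathrm O(H_X)$, and
$$\Isom(\W_2(X))\cong\mathrm O(H_X)\rtimes\Isom(X).$$
In particular, $\W_2(X)$ is isometrically rigid if and only if $H_X=\{0\}$.
\end{enumerate}
\end{theorem}

The three parts are Theorems \ref{T:1}, \ref{T:p} and \ref{T:2} below. A finite-dimensional convex set has interior points in its affine hull, so all closed convex sets of finite dimension at least two are covered, for all norms and all $p\ge1$. Dimension one has to be excluded because of the exotic isometries of $\W_2(\R)$ \cite{K} and the mass-splitting isometries of $\W_1([0,1])$ \cite{GTV1}. The range $0<p<1$ is settled in \cite{GTV2}. Part (a) contradicts a claim in \cite{BSTV1} about the square with the $\ell_1$ metric, which we discuss in Section \ref{s:final}.

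As in \cite{BKTV}, we first control a small family of measures and then pass to finitely supported ones. The family used there consists of measures on diagonals, the directions in which geodesics are unique. A general norm may have no such direction, so we use measures with two nearby atoms instead. From now on we translate $X$ and shrink $E$ so that $X-X$ spans a dense subspace of $E$. In particular $\dim E\geq2$. We write
$$\mu^t_{ab}=(1-t)\delta_a+t\delta_b,$$
and call this a \emph{two-point measure} if $a\neq b$ and $0<t<1$.

\begin{definition}\label{d:short}
For $z\in X$ let $B_z=\{w\in E:z\pm w\in X\}$. The point $z$ is \emph{inner} if $B_z$ spans a dense subspace of $E$. An isometry of $\W_p(X)$ \emph{fixes short two-point measures} if it fixes every Dirac mass and, for every inner $z$, every $w\in B_z$ and every $t\in(0,1)\setminus\{\frac12\}$, it fixes $\mu^t_{z+hw,z-hw}$ for all sufficiently small $h>0$.
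\end{definition}

If $X$ has non-empty interior, the inner points are the interior points, since each boundary point has a supporting functional. Section \ref{s:two} shows that only the identity fixes short two-point measures. In Section \ref{s:main} we reduce to this situation, with different arguments for $p=1$ and $p>1$.

\section{Two-point rigidity implies rigidity}\label{s:two}

Our goal here is the following statement, valid for all $p\geq1$.

\begin{proposition}\label{p:reduction}
An isometry of $\W_p(X)$ that fixes short two-point measures is the identity.
\end{proposition}

We start with notation and facts that are used throughout the paper. Put
$$N(x)=\|x\|^p,\qquad c(x,y)=N(x-y),\qquad C=d^p,\qquad g_{ab}=c(a,\cdot)-c(b,\cdot).$$
We use the standard results of \cite{V}: the gluing lemma, the cyclical monotonicity of the support of an optimal coupling, the convexity of $C(\cdot,\rho)$, and the density of finitely supported measures.

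Suppose that $d(\mu,\nu)=d(\mu,\eta)+d(\eta,\nu)$. Glue optimal couplings $(Y_0,Y)$ of $(\mu,\eta)$ and $(Y,Y_1)$ of $(\eta,\nu)$ so that $Y_0$ and $Y_1$ are conditionally independent given $Y$. The triangle and Minkowski inequalities are then equalities. Hence $(Y_0,Y_1)$ is optimal, and almost surely
\begin{equation}\label{e:between}
\begin{gathered}
\|Y_0-Y\|+\|Y-Y_1\|=\|Y_0-Y_1\|,\\
d(\eta,\nu)\,\|Y_0-Y\|=d(\mu,\eta)\,\|Y-Y_1\|\quad\text{if }p>1.
\end{gathered}
\end{equation}

To transport $\nu$ optimally to $\mu^t_{ab}$, one sends to $a$ the mass $1-t$ on which $g_{ab}$ is smallest. So if $Q$ is the quantile function of $g_{ab}$ under $\nu$, then
\begin{equation}\label{e:quantile}
C(\mu^t_{ab},\nu)=C(\delta_b,\nu)+\int_0^{1-t}Q(s)\dd s\qquad(0\le t\le1).
\end{equation}

Let $N'(v;w)$ be the one-sided derivative of the convex function $N$ at $v$ in the direction $w$, and define
$$\Gamma_{z,w}(x)=\lim_{h\downarrow0}h^{-1}g_{z+hw,z-hw}(x)=N'(z-x;w)-N'(z-x;-w).$$

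\begin{lemma}\label{l:law}
Let $\nu,\nu'\in\W_p(E)$ and $z,w\in E$. Suppose that for each $t\in(0,1]\setminus\{\frac12\}$ the measures $\nu$ and $\nu'$ have the same distance from $\mu^t_{z+hw,z-hw}$ for all sufficiently small $h>0$. Then $\Gamma_{z,w}$ has the same law under $\nu$ and $\nu'$.
\end{lemma}

\begin{proof}
For $h\le1$ the function $h^{-1}|g_{z+hw,z-hw}|$ is at most $2p\|w\|(\|z-\cdot\|+\|w\|)^{p-1}$. So the limit defining $\Gamma_{z,w}$ holds in $L^1(\nu)$ and in $L^1(\nu')$, and the corresponding quantile functions converge in $L^1(0,1)$. By \eqref{e:quantile}, the two quantile functions of $\Gamma_{z,w}$ have the same integral over $(0,1-t)$ for all $t\neq\frac12$. Hence they agree almost everywhere.
\end{proof}

In \cite{GTV2}, atoms are recovered from the distances to Dirac masses. That is not possible for all norms, and the next lemma is our substitute.

\begin{lemma}\label{l:atom}
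Let $B\subseteq E$ be closed, convex and symmetric, with dense linear span. Let $\nu,\nu'\in\W_p(E)$ and $z\in E$. If $\Gamma_{z,w}$ has the same law under $\nu$ and $\nu'$ for every $w\in B$, then $\nu(\{z\})=\nu'(\{z\})$.
\end{lemma}

\begin{proof}
Choose a dense sequence $(e_k)_{k\ge1}$ in the unit sphere and numbers $0<\varepsilon_k\le2^{-k}$ with $2^k\varepsilon_ke_k\in B$. Let $w=\sum_k\theta_k\varepsilon_ke_k\in B$, where the $\theta_k$ are independent and uniform on $[-1,1]$.

Fix $x\neq z$, and put $v=z-x$, $e=v/\|v\|$ and $L=p\|v\|^{p-1}$. The function $N'(v;\cdot)$ is $L$-Lipschitz. By homogeneity, $N'(v;u+se)=N'(v;u)+sL$ for all $u\in E$ and $s\in\R$. Thus $u\mapsto\Gamma_{z,u}(x)$ is $2L$-Lipschitz and grows at the rate $2L$ in the direction $e$. It is therefore strictly increasing in the direction $e_k$ whenever $\|e_k-e\|<1$. Conditioning on all coefficients except this $\theta_k$, we see that $\Gamma_{z,w}(x)\ne0$ almost surely.

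By Fubini's theorem there is $w\in B$ such that $\Gamma_{z,w}(x)\neq0$ for $(\nu+\nu')$-almost every $x\neq z$. Since $\Gamma_{z,w}(z)=0$, we get
$$\nu(\{z\})=\nu(\Gamma_{z,w}=0)=\nu'(\Gamma_{z,w}=0)=\nu'(\{z\}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reduction}]
Let $(y_k)$ be dense in $X$, and take $\lambda_k>0$ with $\sum\lambda_k=1$ and $\sum\lambda_k\|y_k\|<\infty$. The point $z=\sum\lambda_ky_k$ is inner, because $B_z$ contains every vector $\min(\lambda_j,\lambda_k)(y_j-y_k)$. Points of this form are dense in $X$.

Let $\Phi$ fix short two-point measures, and let $\nu$ be supported on finitely many inner points. At each of these points $z$, Lemmas \ref{l:law} and \ref{l:atom} apply with $\nu'=\Phi(\nu)$ and $B=B_z$. Hence $\Phi(\nu)$ has all the atoms of $\nu$, with the same masses, and $\Phi(\nu)=\nu$. Such measures are dense in $\W_p(X)$.
\end{proof}

\section{Proof of the main result}\label{s:main}

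If an isometry $\Phi$ permutes the Dirac masses, then $\Phi(\delta_x)=\delta_{T(x)}$ defines an isometry $T$ of $X$, and $T_\#^{-1}\circ\Phi$ fixes every Dirac mass. In each case we first prove that Dirac masses are permuted, and then study two-point measures.

\subsection{Rigidity of $\W_1(X)$}

In this subsection $p=1$. Call $\eta$ a \emph{convex midpoint} of $\mu$ and $\mu'$ if
\begin{equation}\label{e:convmid}
2d(\eta,\rho)\le d(\mu,\rho)+d(\mu',\rho)\qquad\text{for all }\rho\in\W_1(X).
\end{equation}
Isometries preserve this relation, and $\frac12(\mu+\mu')$ is always a convex midpoint. For metrics with strict triangle inequalities, arithmetic means are recognized in \cite{GTV2,BSTV1} through the uniqueness of metric midpoints. That uniqueness fails over a convex set. We show that one extra atom makes the \emph{convex} midpoint unique.

Call a pair $a,b\in X$ \emph{good} if there is $o\in X$ such that all three triangle inequalities for $a,b,o$ are strict. We note that
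\begin{equation}\label{e:good}
\parbox{0.85\textwidth}{the pair $z+w,z-w$ is good if $X$ contains a closed two-dimensional disc with centre $z$ and radius $r>\|w\|>0$ in a plane through $z\pm w$.}
\end{equation}
Indeed, $g_{z+w,z-w}$ is odd about $z$, so it vanishes at some point $o$ of the boundary circle. The two equal distances $\|o-z\pm w\|$ are at least $r>\|w\|$, by convexity of the norm.

\begin{lemma}\label{l:three}
Suppose that the triangle inequalities for $a,b,o\in X$ are strict. Let $\alpha,\beta,\gamma>0$ have sum $1$, and put
$$\mu_s=(\alpha-s)\delta_a+(\beta+s)\delta_b+\gamma\delta_o.$$
If $0<s\le\min(\alpha,\beta,\gamma/2)$, then $\mu_0$ is the only convex midpoint of $\mu_{-s}$ and $\mu_s$.
\end{lemma}

\begin{proof}
Let $\ell=\|a-b\|$, $r_a=\|o-a\|$ and $r_b=\|o-b\|$, and let $\eta$ be a convex midpoint. Taking $\rho=\mu_{\pm s}$ in \eqref{e:convmid} shows that $\eta$ is a metric midpoint of $\mu_{-s}$ and $\mu_s$.

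By strictness, there is a function on $\{a,b,o\}$ that increases by $\ell$ from $a$ to $b$ and changes by less than the distance on the two pairs containing $o$. Hence the only optimal coupling of $\mu_{-s}$ and $\mu_s$ moves the mass $2s$ from $a$ to $b$ and leaves the rest in place. Now \eqref{e:between} gives $\eta=\gamma\delta_o+\eta_0$, where $\eta_0$ has mass $\alpha+\beta$, is supported in
$$I=\{x\in X:\|x-a\|+\|x-b\|=\ell\},$$
and satisfies
\begin{equation}\label{e:mean}
\int\|x-a\|\dd\eta_0(x)=(\beta-s)\ell+s\ell=\beta\ell.
\end{equation}

Next take $\rho=(\alpha+\frac\gamma2)\delta_a+(\beta+\frac\gamma2)\delta_b$. Distributing the atom at $o$ between $a$ and $b$ gives
$$d(\mu_{\pm s},\rho)\le(\tfrac\gamma2\pm s)r_a+(\tfrac\gamma2\mp s)r_b.$$
So $d(\eta,\rho)\le\frac\gamma2(r_a+r_b)$ by \eqref{e:convmid}. The function
$$\varphi(x)=\min\big(\|x-a\|-r_a,\ \|x-b\|-r_b\big)$$
is $1$-Lipschitz, with $\varphi(o)=0$, $\varphi(a)=-r_a$ and $\varphi(b)=-r_b$. The inequality $\int\varphi\dd\eta-\int\varphi\dd\rho\le d(\eta,\rho)$ therefore yields
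\begin{equation}\label{e:phi}
\int\varphi\dd\eta_0\le-\alpha r_a-\beta r_b.
\end{equation}
For $x\in I$ and $\sigma=\|x-a\|$ we have
$$\varphi(x)=\min(\sigma-r_a,\ \ell-\sigma-r_b)\ge-r_a+\frac\sigma\ell(r_a-r_b).$$
The inequality is strict for $0<\sigma<\ell$, because $|r_a-r_b|<\ell$. By \eqref{e:mean}, the last expression has $\eta_0$-integral $-\alpha r_a-\beta r_b$. So \eqref{e:phi} forces $\eta_0$ to be supported on $\{a,b\}$, and \eqref{e:mean} gives $\eta=\mu_0$.
\end{proof}

\begin{proposition}\label{p:dirac1}
Let $X$ and $X'$ be closed convex sets, neither contained in a line, and let $\Phi:\W_1(X)\to\W_1(X')$ be an isometry. Then
\begin{equation}\label{e:affine}
\Phi(\mu^t_{ab})=(1-t)\Phi(\delta_a)+t\Phi(\delta_b)\qquad(0\le t\le1)
\end{equation}
for every good pair $a,b$. Moreover, $\Phi$ maps the Dirac masses onto the Dirac masses.
\end{proposition}

\begin{proof}
In the situation of Lemma \ref{l:three}, the measures $\Phi(\mu_{-s})$ and $\Phi(\mu_s)$ have only one convex midpoint. Thus $\Phi(\mu_0)=\frac12(\Phi(\mu_{-s})+\Phi(\mu_s))$. Fix $\gamma$ and a bounded Lipschitz function $\varphi$. Then $\int\varphi\dd\Phi(\mu_0)$ is a continuous function of $\beta\in[0,1-\gamma]$. At each interior point its symmetric second differences vanish for small steps, so it is affine. Letting $\gamma\to0$ proves \eqref{e:affine}.

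Let $\zeta=\Phi^{-1}(\delta_y)$ and $z,z'\in\supp\zeta$. For a good pair $a,b$, the function $t\mapsto d(\zeta,\mu^t_{ab})=d(\delta_y,\Phi(\mu^t_{ab}))$ is affine by \eqref{e:affine}. By \eqref{e:quantile}, $g_{ab}$ is constant on $\supp\zeta$. In particular $g_{ab}(z)=g_{ab}(z')$, which is the same as $g_{zz'}(a)=g_{zz'}(b)$.

Choose a non-degenerate solid triangle in $X$ that contains $z$ and $z'$. By \eqref{e:good}, $g_{zz'}$ is locally constant on its relative interior, hence constant on the triangle. Thus $-\|z-z'\|=g_{zz'}(z)=g_{zz'}(z')=\|z-z'\|$, and $\zeta$ is a Dirac mass. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{theorem}\label{T:1}
The space $\W_1(X)$ is isometrically rigid.
\end{theorem}

\begin{proof}
By Proposition \ref{p:dirac1} we may assume that the isometry $\Phi$ fixes all Dirac masses. It then fixes $\mu^t_{ab}$ for every good pair. If $z$ is inner and $0\neq w\in B_z$, then $B_z$ contains a vector independent of $w$. By \eqref{e:good}, the pair $z\pm hw$ is good for small $h$. So $\Phi$ fixes short two-point measures, and Proposition \ref{p:reduction} applies.
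\end{proof}

\subsection{Dirac masses for $p>1$}

For the rest of Section \ref{s:main}, $p>1$ and $X$ has non-empty interior. We use Mazur's theorem \cite[Theorem 1.20]{Ph}: a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense set. If $N$ has a G\^ateaux derivative $N'(x)$ at $x$, then
\begin{equation}\label{e:norming}
\|N'(x)\|=p\|x\|^{p-1},\qquad N'(x)(x)=p\|x\|^p.
\end{equation}

The characterizations of Dirac masses in \cite{GTV2,BKTV,BSTV2} rely on prolonging geodesics, which is not always possible in $X$. We use convexity instead.

\begin{proposition}\label{p:diracp}
For $\zeta\in\W_p(X)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\zeta$ is a Dirac mass.
\item[(ii)] Any $\nu_-,\nu_+\in\W_p(X)$ have a metric midpoint $\nu$ with
$$2C(\zeta,\nu)\le C(\zeta,\nu_-)+C(\zeta,\nu_+).$$
\end{enumerate}
\end{proposition}

\begin{proof}
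For (i)$\Rightarrow$(ii), take an optimal coupling $(Y_-,Y_+)$, let $\nu$ be the law of $\frac12(Y_-+Y_+)$, and use the convexity of $N$.

For the converse, let $z_0\ne z_1$ lie in $\supp\zeta$. We construct $\nu_\pm$ for which (ii) fails. Put
$$v=\frac{z_0-z_1}{\|z_0-z_1\|},\qquad\kappa=p\|z_0-z_1\|^{p-1},\qquad\beta=\frac\kappa{32}.$$
Choose $y\in\inter X$ close to $z_0$ at which the convex function $\int N(\cdot-z)\dd\zeta(z)$ is G\^ateaux differentiable. For each $e\in E$, the non-negative quantity $N'(y-z;e)+N'(y-z;-e)$ has $\zeta$-integral zero. Using a countable dense set of vectors $e$, we see that the derivative $f_z=N'(y-z)$ exists for $\zeta$-almost every $z$. If $y$ is close enough to $z_0$, then by \eqref{e:norming} there are disjoint sets $A_0,A_1$ of positive measure, near $z_0$ and $z_1$ respectively, such that
$$\|f_z\|\le\beta\ \text{ on }A_0,\qquad\kappa-\beta\le f_z(v)\le\|f_z\|\le\kappa+\beta\ \text{ on }A_1.$$
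Restrict the functionals $f_z$, $z\in A_1$, to a fixed two-dimensional subspace, and take a functional in the support of their distribution. Let $w_0$ be a vector of norm $6$ in its kernel. After shrinking $A_1$, keeping its measure positive, we have $|f_z(w_0)|\le\beta$ on $A_1$.

Let $M=\{m:\|v+m\|\le1,\ \|v-m\|\le1\}$ be the set of metric midpoints of $v$ and $-v$. It contains $0$ and lies in the unit ball. On $A_1$ we have $|f_z(m)|\le\|f_z\|-f_z(v)\le2\beta$ for $m\in M$. Put
$$S=(M+w_0)\cup(M-w_0),\qquad\phi(z)=\inf_{w\in S}f_z(w).$$
Then $5\le\|w\|\le7$ on $S$. We have $\phi\ge-7\beta$ on $A_0$ and $\phi\ge-3\beta$ on $A_1$. Also
\begin{equation}\label{e:lower}
f_z(w)\ge\phi(z)\qquad\text{for all }w\in S\cup M,
\end{equation}
since each point of $M$ is the average of two points of $S$.

Write $\zeta=\zeta_0+\zeta_1+\zeta_2$ with non-negative measures, where $\zeta_0$ and $\zeta_1$ have the same mass $\alpha>0$ and are concentrated on $A_0$ and $A_1$. Since $S$ is bounded and separable, there is a finitely valued measurable map $\omega:X\to S$ with
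$$\int f_z(\omega(z))\dd\zeta_2\le\int\phi\dd\zeta_2+\alpha\beta\le\int\phi\dd\zeta+11\alpha\beta.$$
For small $\varepsilon>0$, define finitely supported measures on $X$ by
$$\nu_\pm=(w\mapsto y+\varepsilon w)_\#\big(\omega_\#\zeta_2+\alpha\delta_{w_0}+\alpha\delta_{\pm v}\big).$$

The points of $S$ are at distance at least $4$ from $\pm v$. So the only optimal coupling of $\nu_-$ and $\nu_+$ moves the atom at $y-\varepsilon v$ to $y+\varepsilon v$ and nothing else. By \eqref{e:between}, every metric midpoint $\nu$ is supported in $y+\varepsilon(S\cup M)$. The inequality $N(y-z+\varepsilon w)\ge N(y-z)+\varepsilon f_z(w)$ and \eqref{e:lower} give
\begin{equation}\label{e:midlow}
C(\zeta,\nu)\ge C(\zeta,\delta_y)+\varepsilon\int\phi\dd\zeta.
\end{equation}

For upper bounds, transport $\zeta_2$ by the map $y+\varepsilon\omega$. In the case of $\nu_-$, send $\zeta_1$ to $y-\varepsilon v$ and $\zeta_0$ to $y+\varepsilon w_0$. In the case of $\nu_+$, send $\zeta_0$ to $y+\varepsilon v$ and $\zeta_1$ to $y+\varepsilon w_0$. Dominated convergence gives
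\begin{align*}
C(\zeta,\nu_-)&\le C(\zeta,\delta_y)+\varepsilon\Big(\int\phi\dd\zeta+18\alpha\beta-\alpha\kappa\Big)+o(\varepsilon),\\
C(\zeta,\nu_+)&\le C(\zeta,\delta_y)+\varepsilon\Big(\int\phi\dd\zeta+13\alpha\beta\Big)+o(\varepsilon).
\end{align*}
As $31\beta<\kappa$, comparison with \eqref{e:midlow} shows that (ii) fails for small $\varepsilon$.
\end{proof}

Condition (ii) is purely metric. So from now on we may assume that \emph{the isometry $\Phi$ fixes every Dirac mass}.

\subsection{Two-point measures for $p>1$}

Define
$$\Pi(\mu,\nu)=\iint c(x,y)\dd\mu(x)\dd\nu(y),\qquad G(\mu,\nu)=\Pi(\mu,\nu)-C(\mu,\nu)\ge0.$$
The isometry $\Phi$ preserves the potential $y\mapsto C(\mu,\delta_y)$ of each measure $\mu$. Since $\Pi(\mu,\nu)=\int C(\mu,\delta_y)\dd\nu(y)$ is symmetric, we get
$$\Pi(\Phi(\mu),\Phi(\nu))=\Pi(\mu,\Phi(\nu))=\Pi(\mu,\nu).$$
Hence $\Phi$ preserves $G$, and with it the preorder
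$$\nu\preceq\mu\quad\Longleftrightarrow\quad G(\nu,\rho)=0\text{ for every }\rho\in\W_p(X)\text{ with }G(\mu,\rho)=0.$$

The equality $G(\mu,\rho)=0$ says that the product coupling is optimal. This holds if and only if $g_{xx'}$ is constant on $\supp\rho$ for all $x,x'\in\supp\mu$. One direction is cyclical monotonicity. In the other direction, $c$ is a sum of two functions of one variable on $\supp\mu\times\supp\rho$, so all couplings have the same cost.

Let $a\ne b$. Call $Z\subseteq X$ \emph{subordinate} to $(a,b)$ if, for all $x,x'\in Z$, the function $g_{xx'}$ is constant on each level set of $g_{ab}$ in $X$. For $0<t<1$, the previous paragraph shows that $\nu\preceq\mu^t_{ab}$ if and only if $\supp\nu$ is subordinate to $(a,b)$.

\begin{lemma}\label{l:level}
Let $Z$ be subordinate to $(a,b)$, and write $g=g_{ab}$.
\begin{enumerate}
\item[(i)] $Z$ lies on a line, and $g|_Z$ is strictly monotone along this line.
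\item[(ii)] If $x,x'\in Z$ and $g(x)<g(x')$, then $g_{xx'}=\psi\circ g$ on $X$ for a strictly increasing function $\psi$.
\item[(iii)] Let $Y$ and $Y'$ be random vectors in $X$ with finite $p$-th moments, and let the law of $Y$ be supported in $Z$. The coupling $(Y,Y')$ is optimal if and only if $g(Y)$ and $g(Y')$ are comonotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\ne x'$, then $g_{xx'}(x)\ne g_{xx'}(x')$. So $g$ is injective on $Z$. Let $x,x',x''\in Z$ with $g(x)<g(x')<g(x'')$, and choose $w$ on the segment $[x,x'']$ with $g(w)=g(x')$. Subordination gives
$$c(x,w)=c(x,x')+c(x',w),\qquad c(x'',w)=c(x'',x')+c(x',w).$$
If $w\ne x'$, then
$$\|x-x''\|=\|x-w\|+\|w-x''\|>\|x-x'\|+\|x'-x''\|,$$
which is impossible. Thus $x'\in[x,x'']$, and (i) follows.

(ii) Subordination defines $\psi$ on the interval $g(X)$. The function $g_{xx'}$ increases strictly along $[x,x']$. So $g$ is injective on this segment, and therefore increases strictly along it as well. Thus $\psi$ is strictly increasing on $[g(x),g(x')]$, and it vanishes at $s_0=g(\frac{x+x'}2)$.

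Let $y\in X$, $r=\|y-x\|$ and $r'=\|y-x'\|$. We need two observations.
\begin{itemize}
\item If $g_{xx'}(y)\ge0$, then $g_{xx'}\ge0$ on $[y,x']$. Indeed, moving a distance $\theta$ towards $x'$ lowers $r'$ by $\theta$, and lowers $r$ by at most $\theta$.
\item If $g_{xx'}(y)>0$, then $g_{xx'}<g_{xx'}(y)$ on $(y,x]$. Indeed, after moving a distance $\theta>0$ towards $x$, the value is at most $(r-\theta)^p-(r'-\theta)_+^p$. This is less than $r^p-(r')^p$, because $r>r'$ and $p>1$.
\end{itemize}
If $g(y)<s_0$ and $g_{xx'}(y)\geq0$, the first observation gives $\psi\ge0$ on $[g(y),g(x')]$. This is false just to the left of $s_0$. Hence $\psi<0$ to the left of $s_0$. Exchanging $x$ with $x'$ and $g$ with $-g$, we get $\psi>0$ to the right of $s_0$. If now $s_0\le s<g(y)$, then $g$ takes the value $s$ on $(y,x]$, and the second observation gives $\psi(s)<\psi(g(y))$. The left side of $s_0$ is symmetric.

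(iii) Suppose that the support of an optimal coupling contains $(x,y)$ and $(x',y')$ with $g(x)<g(x')$. Cyclical monotonicity gives $g_{xx'}(y)\le g_{xx'}(y')$, so $g(y)\le g(y')$ by (ii). Thus optimal couplings are comonotone. Conversely, fix $x_0\in Z$. For $x\in Z$, the difference $c(x,y)-c(x_0,y)$ depends only on $(g(x),g(y))$. The law of a comonotone pair is determined by its marginals, so all comonotone couplings have the same cost.
\end{proof}

We also record a formula for two measures with equal weights. Let $\mu=\mu^t_{ab}$ and $\nu=\mu^t_{\tilde a\tilde b}$, and put
$$\tau=\min(t,1-t),\qquad D=(1-t)c(a,\tilde a)+t\,c(b,\tilde b),\qquad\Delta=g_{ab}(\tilde b)-g_{ab}(\tilde a).$$
The coupling that sends the mass $\theta\in[0,\tau]$ from $a$ to $\tilde b$ has cost $D+\theta\Delta$. Therefore
\begin{equation}\label{e:22}
C(\mu,\nu)=D+\tau\min(\Delta,0),\qquad\Pi(\mu,\nu)=D+t(1-t)\Delta.
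\end{equation}

For $0<\theta\le\frac13$ let
$$\U_\theta=\big\{(a,b):\ 0<\|a-b\|<\theta\dist\big(\tfrac{a+b}2,E\setminus X\big)\big\},$$
where the distance from the empty set is infinite. This set is open and symmetric in $a,b$. It is connected because $\dim E\ge2$.

\begin{proposition}\label{p:twopoint}
If $(a,b)\in\U_{1/3}$ and $0<t<1$, then $\Phi(\mu^t_{ab})$ is a two-point measure.
\end{proposition}

\begin{proof}
Let $\mu=\mu^t_{ab}$ and $\eta=\Phi(\mu)$. As $\eta$ is not a Dirac mass, there are $a'\ne b'$ in $\supp\eta$. The measure $\eta'=\mu^{1/2}_{a'b'}$ satisfies $\eta'\preceq\eta$, so $\Phi^{-1}(\eta')\preceq\mu$. Since $\Phi^{-1}(\eta')$ is not a Dirac mass, Lemma \ref{l:level}(ii) gives $\mu\preceq\Phi^{-1}(\eta')$, that is, $\eta\preceq\eta'$. Hence $\supp\eta$ is subordinate to $(a',b')$. It lies on a line, which we identify isometrically with $\R$.

Suppose that $\supp\eta$ has at least three points. Choose $z\in\supp\eta$ such that the restrictions of $\eta$ to $(-\infty,z]$ and to $[z,\infty)$ both have at least two support points. If the support is finite, any non-extreme support point will do. Otherwise take one with two support points on each side. After reversing the line if necessary, $\eta((-\infty,z])\ge\frac12$. Let $Y$ have law $\eta$, and let $\eta_1,\eta_2$ be the laws of $Y\wedge z$ and $Y\vee z$. Neither is a Dirac mass.

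If $(Y,Y')$ is an optimal coupling, so are $(Y\wedge z,Y')$ and $(Y\vee z,Y')$, by Lemma \ref{l:level}(i) and (iii). We have the pointwise identity
$$c(Y\wedge z,\cdot)+c(Y\vee z,\cdot)=c(Y,\cdot)+c(z,\cdot).$$
Integrating it for optimal and for independent couplings gives $G(\eta_1,\cdot)+G(\eta_2,\cdot)=G(\eta,\cdot)$. With $\mu_i=\Phi^{-1}(\eta_i)$, this becomes
\begin{equation}\label{e:split}
G(\mu_1,\cdot)+G(\mu_2,\cdot)=G(\mu,\cdot).
\end{equation}
In particular $\mu_1\preceq\mu$, so $g_{ab}$ is injective on $\supp\mu_1$.

Let $Q_1,Q_2,Q$ be the quantile functions of $g_{ab}$ under $\mu_1,\mu_2,\mu$. Evaluate \eqref{e:split} at $\mu^s_{ab}$, use \eqref{e:quantile}, and differentiate in $s$. We find that $Q_1+Q_2-Q$ is almost everywhere constant. The function $Q$ is constant on $(0,1-t)$ and on $(1-t,1)$. As $Q_1$ and $Q_2$ are non-decreasing, the same is true of $Q_1$. Therefore
$$\mu_1=\mu^t_{a_1b_1}\quad\text{with}\quad g_{ab}(a_1)<g_{ab}(b_1).$$

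Let $Y^*$ be an independent copy of $Y$. By \eqref{e:22} and $\eta((-\infty,z])\ge\frac12$,
\begin{align*}
(1-t)c(a,a_1)+t\,c(b,b_1)&=C(\eta,\eta_1)=\EE(Y-z)_+^p\le2\,\EE(Y-Y^*)_+^p\\
&=\Pi(\eta,\eta)=\Pi(\mu,\mu)=2t(1-t)c(a,b).
\end{align*}
So $\|a-a_1\|$ and $\|b-b_1\|$ are at most $2\|a-b\|$. Since $(a,b)\in\U_{1/3}$, both $a_1$ and $b_1$ lie in $\inter X$.

For small $\varepsilon>0$, the points $\tilde a=a_1+\varepsilon(a_1-a)$ and $\tilde b=b_1+\varepsilon(b_1-b)$ are in $X$. By \eqref{e:22}, the measure $\tilde\mu=\mu^t_{\tilde a\tilde b}$ satisfies
$$d(\mu,\tilde\mu)=(1+\varepsilon)d(\mu,\mu_1),\qquad d(\mu_1,\tilde\mu)=\varepsilon\,d(\mu,\mu_1)>0.$$
Apply \eqref{e:between} to $\eta$, $\eta_1$, $\Phi(\tilde\mu)$, with the optimal coupling $(Y,Y\wedge z)$ of the first two. On the event $\{Y\wedge z=z\}$ we get $\varepsilon|Y-z|=\|\tilde Y-z\|$, where $\tilde Y$ has law $\Phi(\tilde\mu)$ and is conditionally independent of $Y$. So $Y$ is almost surely constant on $\{Y\ge z\}$. This contradicts the choice of $z$.
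\end{proof}

\subsection{Rigidity of $\W_p(X)$ for $p>1$, $p\ne2$}

We use Mankiewicz's theorem \cite{M}: a bijective isometry between non-empty open connected subsets of two real normed spaces extends to an affine isometry between the spaces. The next proposition holds for all $p>1$, including $p=2$.

\begin{proposition}\label{p:linear}
For each $t\in(0,1)\setminus\{\frac12\}$ there are $\theta>0$ and a linear isometry $R_t$ of $E$ with the following properties.
\begin{enumerate}
\item[(i)] If $(a,b)\in\U_\theta$, $m=(1-t)a+tb$ and $u=b-a$, then
$$\Phi(\mu^t_{ab})=(1-t)\delta_{m-tR_tu}+t\,\delta_{m+(1-t)R_tu}.$$
\item[(ii)] For all $y,u\in E$, the function $s\mapsto N(y+s(u-R_tu))$ is a polynomial of degree at most $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_t$ be $E\times E$ with the norm $((1-t)N(a)+tN(b))^{1/p}$. By \eqref{e:22}, the map $(a,b)\mapsto\mu^t_{ab}$ preserves distances in a neighbourhood of each point with $a\ne b$.

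\emph{Step 1: the weight of the image is locally constant.} This step works for any $t\in(0,1)$. Near a point of $\U_{1/3}$, Proposition \ref{p:twopoint} lets us write $\Phi(\mu^t_{ab})=\mu^{t'}_{a'b'}$. Here $a',b',t'$ depend continuously on $(a,b)$, and $a',b'$ stay in two balls at a distance $r>0$ from each other. For two nearby pairs, any coupling of the images carries mass at least $|t_1'-t_2'|$ from one ball to the other. Hence
$$r^p|t_1'-t_2'|\le\|(a_1,b_1)-(a_2,b_2)\|_{E_t}^p.$$
Since $p>1$, $t'$ is locally constant. So $(a,b)\mapsto(a',b')$ is locally a distance preserving map from $E_t$ to $E_{t'}$. By connectedness, $\tau'=\min(t',1-t')$ is constant on $\U_{1/3}$.

\emph{Step 2: the action is linear.} The measure $\Phi(\mu^t_{ab})$ is at distance $\frac12\|a-b\|$ from the Dirac mass at $\frac{a+b}2$. So $a'$ and $b'$ lie within $\|a-b\|/\tau'$ of $\frac{a+b}2$. We can therefore choose $\theta$ such that $(a',b')\in\U_{1/3}$ whenever $(a,b)\in\U_\theta$. Step 1 for $\Phi^{-1}$ now provides local inverses. Thus, near each point of $\U_\theta$, our map takes a small open ball of $E_t$ onto an open ball of $E_{t'}$. By Mankiewicz's theorem it agrees there with an affine isometry $A:E_t\to E_{t'}$.

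If two such local representations overlap, then on some open set they agree or differ by exchanging the atoms. Being affine, they do so everywhere. As $\U_\theta$ is connected, a single pair $(A,t')$ represents $\Phi$ on all of $\U_\theta$. Letting $(a,b)\to(x,x)$ gives $A(x,x)=(x,x)$ for $x\in\inter X$, and hence for all $x\in E$. In particular, $A$ is linear.

\emph{Step 3: the weight is preserved.} Take $(a,b)\in\U_\theta$, and apply \eqref{e:22} to the measures $\mu^t_{ab}$, $\mu^t_{ba}$ and to their images. The numbers $C$ and $\Pi$ are the same for both pairs. So is $D$, since $A$ is an isometry. For the first pair $\Delta=-2c(a,b)<0$, so $D>C$. Hence $\Delta<0$ for the second pair too. Then \eqref{e:22} gives
$$1-\tau=\frac{D-\Pi}{D-C}=1-\tau'.$$
After exchanging the atoms if necessary, $t'=t$.

\emph{Step 4: the barycentre is preserved.} The map $A$ is now a linear isometry of $E_t$ that fixes the diagonal pointwise. With $(a',b')=A(a,b)$, we have
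\begin{equation}\label{e:pot}
(1-t)N(y+sa)+tN(y+sb)=(1-t)N(y+sa')+tN(y+sb')
\end{equation}
for all $a,b,y\in E$ and $s\in\R$. Differentiate at $s=0$, at a point $y$ where $N'(y)$ exists. These functionals separate the points of $E$, by \eqref{e:norming} and the density of such $y$. Hence $(1-t)a'+tb'=(1-t)a+tb$. The difference $b'-a'$ depends only on $u=b-a$, and we call it $R_tu$. This proves the formula in (i). The map $R_t$ is a linear bijection, and \eqref{e:pot} with $y=m=0$ shows that it preserves the norm.

\emph{Step 5: proof of} (ii). Let $u'=R_tu$. Let $\chi_t$ take the values $-t$ and $1-t$ with probabilities $1-t$ and $t$. By \eqref{e:pot},
$$\EE N(x+s\chi_tu)=\EE N(x+s\chi_tu')\qquad(x\in E,\ s\in\R).$$
Restrict $N$ to the span of $y,u,u'$, and convolve it there with a smooth compactly supported kernel. The resulting function $\tilde N$ satisfies the same identity. The moments $\EE\chi_t^2=t(1-t)$ and $\EE\chi_t^3=t(1-t)(1-2t)$ are non-zero. Comparing Taylor coefficients in $s$ gives $\partial_u^2\tilde N=\partial_{u'}^2\tilde N$ and $\partial_u^3\tilde N=\partial_{u'}^3\tilde N$. Since
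$$(\partial_u-\partial_{u'})^3=4(\partial_u^3-\partial_{u'}^3)-3(\partial_u+\partial_{u'})(\partial_u^2-\partial_{u'}^2),$$
$\tilde N$ is a polynomial of degree at most $2$ on each line in the direction $u-u'$. This property passes to the limit $N$ as the kernel shrinks.
\end{proof}

\begin{theorem}\label{T:p}
If $p>1$ and $p\ne2$, then $\W_p(X)$ is isometrically rigid.
\end{theorem}

\begin{proof}
By Proposition \ref{p:diracp} we may assume that $\Phi$ fixes all Dirac masses. Proposition \ref{p:linear}(ii) with $y=0$ says that $|s|^pN(u-R_tu)$ is a polynomial in $s$ of degree at most $2$. So $R_t$ is the identity for all $t\ne\frac12$. Thus $\Phi$ fixes short two-point measures, and Proposition \ref{p:reduction} applies.
\end{proof}

\subsection{The isometry group of $\W_2(X)$}

Now $p=2$. The next lemma belongs to the classical theory of $L^2$-summands, cf.\ \cite{Beh}. We include a proof.

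\begin{lemma}\label{l:hilbert}
The set $H_E$ is a closed subspace of $E$ and a Hilbert space. There is a closed subspace $F$ with $E=H_E\oplus_2F$, and every linear isometry of $E$ preserves $H_E$ and $F$.
\end{lemma}

\begin{proof}
For $w\in H_E$ write
\begin{equation}\label{e:lambda}
\|y+sw\|^2=\|y\|^2+2s\lambda_w(y)+s^2\|w\|^2.
\end{equation}
The function $\|y\|^2+2s\lambda_w(y)$ is convex in $y$ for every $s$. Dividing by $|s|$ and letting $s\to\pm\infty$ shows that $\lambda_w$ is affine. It is linear since $\lambda_w(0)=0$. Non-negativity of \eqref{e:lambda} gives $|\lambda_w(y)|\le\|w\|\|y\|$.

Applying \eqref{e:lambda} twice to $y+sw+sw'$ shows that $H_E$ is a subspace and that $w\mapsto\lambda_w$ is linear. The subspace is closed, since pointwise limits of polynomials of degree at most $2$ are again such polynomials. It satisfies the parallelogram law, with inner product $\langle w,w'\rangle=\lambda_w(w')$. By the Riesz theorem, $\lambda_w(y)=\langle w,Py\rangle$ for a bounded linear projection $P$ onto $H_E$. Put $F=\ker P=\bigcap_w\ker\lambda_w$. Then \eqref{e:lambda} gives $E=H_E\oplus_2F$. Both subspaces are defined in terms of the norm and the linear structure, so linear isometries preserve them.
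\end{proof}

Let $R\in\mathrm O(H_E)$, extended by the identity on $F$. Formula \eqref{e:rot} defines an isometry $\Phi_R$ of $\W_2(E)$ with inverse $\Phi_{R^{-1}}$, as in \cite{K,CGKS}. Indeed, the cost of a coupling is the sum of three terms: the cost of the $F$-components, the squared distance between the $H_E$-components of the barycentres, and the cost of the centred $H_E$-components. The rotation changes none of them.

\begin{theorem}\label{T:2}
The isometries of $\W_2(X)$ that fix every Dirac mass are exactly the maps $\Phi_R$ with $R\in\mathrm O(H_X)$. Consequently, Theorem \ref{T:main}(c) holds.
\end{theorem}

\begin{proof}
If $R\in\mathrm O(H_X)$, the map in \eqref{e:rot} moves points by vectors of $H_X$. So $\Phi_R$ restricts to an isometry of $\W_2(X)$, and it fixes all Dirac masses.

Conversely, let $\Phi$ fix all Dirac masses, and take $R_t$ from Proposition \ref{p:linear}. By part (ii) of that proposition, $(I-R_t)E\subseteq H_E$. Since $R_t$ preserves $F$, it is the identity on $F$. Thus $R_t\in\mathrm O(H_E)$.

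\emph{The operator $R_t$ does not depend on $t$.} Let $0<s<t<\frac12$ and $x\in\inter X$. The covariance of a coupling of $\chi_s$ and $\chi_t$ ranges over $[-st,s(1-t)]$. So for small $u,v\in H_E$, the value of $G$ at the laws of $x+\chi_su$ and $x+\chi_tv$ is
$$2s\max\big\{(1-t)\langle u,v\rangle,\,-t\langle u,v\rangle\big\}.$$
This value is the same for $(u,u)$ and for $(R_su,R_tu)$. As $t<1-t$, we get $\langle R_su,R_tu\rangle=\|u\|^2$, and hence $R_s=R_t$. Call this operator $R$. Since $\mu^t_{ab}=\mu^{1-t}_{ba}$, for every $t\neq\frac12$ there is $\theta>0$ such that $\Phi(\mu^t_{ab})=\Phi_R(\mu^t_{ab})$ on $\U_\theta$.

\emph{The maps $\Phi$ and $\Phi_R$ agree on $\W_2(X)$.} Let $\nu$ be finitely supported in $\inter X$. Take $z\in\inter X$, $w\in E$ and $t\in(0,1]\setminus\{\frac12\}$, and let $\mu=\mu^t_{z+hw,z-hw}$. For small $h$, the maps $\Phi$ and $\Phi_R$ agree at $\Phi_R^{-1}(\mu)$. Therefore
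$$d(\Phi(\nu),\mu)=d(\nu,\Phi_R^{-1}(\mu))=d(\Phi_R(\nu),\mu).$$
By Lemma \ref{l:law}, $\Gamma_{z,w}$ has the same law under $\Phi(\nu)$ and $\Phi_R(\nu)$. For $k\in H_E$, the difference $\Gamma_{z+k,w}-\Gamma_{z,w}$ is the constant $4\lambda_k(w)$, by \eqref{e:lambda}. So the two laws agree for all $z\in\inter X+H_E$. This set contains every atom of $\Phi_R(\nu)$, and Lemma \ref{l:atom} gives $\Phi(\nu)=\Phi_R(\nu)$. By density, $\Phi=\Phi_R$ on $\W_2(X)$.

\emph{The operator $R$ belongs to $\mathrm O(H_X)$.} Both $\Phi_R$ and $\Phi_{R^{-1}}$ map $\W_2(X)$ into itself. Apply them to $\mu^t_{xy}$ with $x,y\in X$, and let $t\to0$. We see that the map $\varrho_x(y)=x+R(y-x)$ and its inverse send $X$ into $X$. For $x,x'\in X$, the composition $\varrho_x\circ\varrho_{x'}^{-1}$ is the translation by $(I-R)(x-x')$. The set $X-X$ is a neighbourhood of $0$, so iteration shows that $X$ is invariant under all translations in $(I-R)E$. Thus $(I-R)E\subseteq H_X$. If $w\in H_E$ is orthogonal to $H_X$, then $\langle w,w-Rw\rangle=0$, which forces $Rw=w$. Hence $R\in\mathrm O(H_X)$.

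Finally, $R\mapsto\Phi_R$ is a homomorphism. It is injective, as one sees on two-point measures with unequal weights. By Proposition \ref{p:diracp}, the action on Dirac masses defines a homomorphism $\Isom(\W_2(X))\to\Isom(X)$. It is split by $T\mapsto T_\#$, and we have just identified its kernel. This proves Theorem \ref{T:main}(c).
\end{proof}

\section{Final remarks and open questions}\label{s:final}

The condition $H_X=\{0\}$ is usually easy to check. It holds for every bounded $X$, so closed balls give rigid Wasserstein spaces for all $p\ge1$, even in Hilbert space. Next, let $E$ be one of $\ell_q^n$ ($n\geq2$, $1\le q\le\infty$), $\ell_q$ ($1\le q<\infty$) or $c_0$. The subspace $H_E$ is invariant under signed permutations of the coordinates, so it is $\{0\}$ or $E$. Thus, except for $q=2$, all these spaces and their closed convex subsets with non-empty interior have rigid Wasserstein spaces for every $p\geq1$. The main theorem of \cite{BKTV} is the case of $\ell_\infty^2$ and its unit ball.

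Propositions \ref{p:dirac1} and \ref{p:diracp} also answer, in this setting, the recovery question discussed by Str\"oher \cite{St}. If $X$ and $X'$ satisfy the hypotheses of Theorem \ref{T:main} for a given $p$, and $\W_p(X)$ is isometric to $\W_p(X')$, then $X$ is isometric to $X'$.

Theorem 1.1 and Example 2.3 of the arXiv version of \cite{BSTV1} assert that $\W_1([0,1]^2)$ has mass-splitting isometries for the $\ell_1$ metric, and this is quoted in \cite{BKTV}. By Theorem \ref{T:main}(a) it has none. The map proposed in \cite{BSTV1} applies, on each horizontal fibre, the involution of $\W_1([0,1])$ that exchanges $\delta_t$ and $t\delta_0+(1-t)\delta_1$. This map is not continuous. For $\varepsilon>0$ it sends
$$\tfrac12\big(\delta_{(0,0)}+\delta_{(1,\varepsilon)}\big)\quad\text{to}\quad\tfrac12\big(\delta_{(1,0)}+\delta_{(0,\varepsilon)}\big).$$
As $\varepsilon\to0$, both measures tend to $\frac12(\delta_{(0,0)}+\delta_{(1,0)})$, whose image is $\delta_{(1/2,0)}$.

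One case is not settled here: $p>1$ and $X$ an infinite-dimensional closed convex set with empty interior in its closed affine hull, such as an infinite-dimensional compact convex set. The interior is essential to our argument when a geodesic is prolonged in Proposition \ref{p:twopoint} and when Mankiewicz's theorem is applied. We do not know whether parts (b) and (c) of Theorem \ref{T:main} remain true for such sets.

\end{document}
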